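\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\T}{\mathsf T}
\newcommand{\D}{\mathsf D}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\Lb}{(\mathrm L_b)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dx}{dx}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Dominance of Gorenstein local rings]{A Burch-type criterion for the dominance of Gorenstein local rings}
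\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dominant local ring, Gorenstein ring, singularity category, connected sum, Koszul algebra, homotopy Lie algebra}

\begin{document}

\begin{abstract}
We prove that an artinian Gorenstein local ring $(R,\m,k)$ of embedding dimension at least three, with at least two quadratic relations, is uniformly dominant whenever the inclusion $(0:\m^2)\subseteq\m$ is nonzero on $\Tor^R(-,k)$. In embedding dimension at least three, we obtain uniform dominance for all nontrivial connected sums, for all graded Gorenstein algebras with a minimal relation in the socle degree, and for all graded Gorenstein algebras of socle degree three that are not Koszul. As an application, the cone over a canonical curve of genus at least five is dominant exactly when the curve is trigonal or a plane quintic.
\end{abstract}
\maketitle

\section{Introduction}

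Following Takahashi \cite{T23}, a commutative noetherian local ring is \emph{dominant} if each nonzero object of its singularity category builds the residue field. It is \emph{uniformly dominant} \cite{T26} if the number of cones required has a bound that does not depend on the object; the least such bound is the \emph{dominant index} $\dx(R)$. Dominance is the hypothesis under which Takahashi classified thick subcategories. For an artinian Gorenstein ring, it says that the stable module category has no thick subcategories besides the two trivial ones.

Many rings are now known to be uniformly dominant. Among them are Burch rings \cite{DKT} and rings with quasi-decomposable maximal ideal \cite{NT}, by \cite{T26}; Golod rings, by Kobayashi and Mifune \cite{KM}; and Cohen--Macaulay rings of finite representation type, by Mifune and Tanigawa \cite{MT}. Liu \cite{Liu} showed that dominance descends along flat local homomorphisms.

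In each of these classes, however, the only Gorenstein rings are hypersurfaces. Takahashi asked whether any other Gorenstein ring is dominant \cite[Question 9.6]{T23}. Kimura \cite{Kimura} recently found the first ones: equicharacteristic Gorenstein rings with $\m^3=0$ and embedding dimension at least three. His argument works with graded modules concentrated in two degrees, and so is tied to the condition $\m^3=0$. We address the Gorenstein case of a question of Kobayashi and Takahashi \cite[Question 1.1(1)]{KT}.

\begin{Question}
Which Gorenstein local rings are dominant, or uniformly dominant?
\end{Question}

The Burch condition concerns the socle, and the socle of a Gorenstein ring is too small to satisfy it outside the hypersurface case. Our main result shows that the second socle can take its place. There is no restriction on the Loewy length, the characteristic or the residue field.

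\begin{theorem}\label{T1}
(See \ref{main}) Let $(R,\m,k)$ be an artinian Gorenstein local ring of embedding dimension $e\geq3$, with $\rank_k(\m^2/\m^3)\leq\binom{e+1}{2}-2$. If the natural map
\[
\Tor^R_*((0:\m^2),k)\longrightarrow\Tor^R_*(\m,k)
\]
is nonzero, then $R$ is uniformly dominant.
\end{theorem}

The numerical hypothesis says that $R$ has at least two independent quadratic relations. It does not appear in the following concrete statements.

\begin{theorem}\label{T2}
(See \ref{sum}, \ref{burch} and \ref{short}) Let $(R,\m,k)$ be an artinian Gorenstein local ring of embedding dimension $e\geq3$.
\begin{enumerate}[\rm(1)]
\item If $R$ is a nontrivial connected sum over $k$, then $\dx(R)\leq5$.
\item Write $R=Q/I$ with $(Q,\n)$ regular and $I\subseteq\n^2$. If $I\cap\n(I:\n^2)\not\subseteq\n I$, then $R$ is uniformly dominant.
\item If $\m^4=0$, then $R$ is uniformly dominant, except possibly when its Hilbert function is $(1,e,e,1)$ and the algebra $\Ext_R(k,k)$ is generated in degree one.
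\end{enumerate}
\end{theorem}

Part (1) is a Gorenstein counterpart of the theorem on fiber products \cite{NT,T26}, and the two summands are arbitrary. It contains Kimura's result for commutative rings, and adds a uniform bound and the case of mixed characteristic. Vanishing of Tor over certain connected sums of generalized Golod rings was studied by Shekhar and Gupta \cite{SG}. Replacing $\n^2$ by $\n$ in the condition of (2) gives the definition of a Burch ideal. For a graded ring, the exceptions in (3) are Koszul. Thus the failure of the Koszul property forces dominance, even for B\o gvad's ring \cite{Bo}, whose Poincar\'e series is transcendental.

These results pass to higher dimension; see Corollary \ref{graded}. For the cone over a canonical curve of genus at least five we obtain a complete answer: it is dominant exactly in the exceptional cases of Petri's theorem; see Corollary \ref{curves}. In general our conditions are only proved to be sufficient, and we do not classify the dominant Gorenstein rings.

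Section 3 proves Theorem \ref{T2}(1) by a direct argument. Theorem \ref{T1} needs more, since we have no control of the resolutions of individual modules. Its hypothesis forces a linear implication on certain modules over $\Ext_R(k,k)$. In Section 4 we use the coproduct to amplify this one implication into many, and in Section 5 we deduce the theorem.

\section{Notation, terminology, and preliminaries}

Unless stated otherwise, $(R,\m,k)$ is an artinian Gorenstein local ring of embedding dimension $e\geq3$, and $s$ generates its socle. We write $(-)^*=\Hom_R(-,R)$, and $\ell(-)$ denotes length. Tensor products of graded objects obey the Koszul sign rule.

\begin{chunk}\label{sing}
\textbf{Singularity category.}
Set $\T=\D_{\sg}(R)$, with shift $\Sigma$. By \cite{Bu} this is the stable category of finitely generated $R$-modules, and $(-)^*$ is an exact duality on it. For $M\in\T$, let $\thick^1(M)$ consist of the summands of finite sums of shifts of $M$. Let $\thick^c(M)$ consist of the summands of extensions of an object of $\thick^{c-1}(M)$ by one of $\thick^1(M)$. If $N\in\thick^a(M)$, then $\thick^c(N)\subseteq\thick^{ac}(M)$. The inequality $\dx(R)\leq c$ means that $k\in\thick^{c+1}(M)$ for every $M\neq0$; the same definition applies to any local ring.
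\end{chunk}

\begin{chunk}\label{socle}
\textbf{Second socle.}
Every ideal $I$ satisfies $(0:(0:I))=I$ and $\ell(0:I)=\ell(R/I)$. Set $\fa=(0:\m^2)\cong(R/\m^2)^*$. Then $\fa\subseteq\m$ and $\m\fa=(s)$, and multiplication $\m/\m^2\times\fa/(s)\to(s)$ is a perfect pairing. We write
\[
\iota\colon\fa\longrightarrow\m,\qquad \varpi\colon R/\m^2\longrightarrow k
\]
for the natural maps. The class of the exact sequence
\begin{equation}\label{eq:a}
0\longrightarrow k\longrightarrow\fa\xrightarrow{\ p\ }k^e\longrightarrow0
\end{equation}
is a row $\eta=(\eta_1,\dots,\eta_e)$ of elements of $\Ext^1_R(k,k)$. They form a basis, because $\fa$ has a simple socle.
\end{chunk}

\begin{chunk}\label{complete}
\textbf{Complete resolutions.}
Let $0\neq M\in\T$, and let $C$ be its minimal complete resolution. All the free modules $C_n$ are nonzero, and the modules of cycles $Z_n(C)$ are shifts of $M$ in $\T$. If $P$ is a complex of finite free modules with $c$ nonzero terms, then $P\otimes_RC$ is acyclic, and filtering $P$ by degree shows that $Z_n(P\otimes_RC)\in\thick^c(M)$.

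Let $C'$ be any acyclic complex of finite free modules and $I\subseteq\m$ an ideal. Suppose that $\HH_n(IC')\to\HH_n(\m C')$ is nonzero. Then some cycle in $IC'_n$ lies outside $\partial(\m C'_{n+1})=\m Z_n(C')$. It is a minimal generator of $Z_n(C')$ killed by $(0:I)$. Hence the surjection $R/(0:I)\to k$ factors through $Z_n(C')$.
\end{chunk}

\begin{chunk}\label{ext}
\textbf{Ext algebra.}
Let $F$ be the acyclic closure of $k$ over $R$, and $E=\Ext_R(k,k)=\HH(\Hom_R(F,F))$. The classes of the divided power derivations of $F$ form the homotopy Lie algebra $\pi$, and $E$ is its universal enveloping algebra; see \cite[Section 10.2]{Av}. Thus $E$ is a graded Hopf algebra generated by the primitive elements $\pi$, and it has Poincar\'e--Birkhoff--Witt bases.

The sequence $0\to\m/\m^2\to R/\m^2\to k\to0$ shows that
\begin{equation}\label{eq:ann}
\{\theta\in E\mid\theta\varpi=0\text{ in }\Ext_R(R/\m^2,k)\}=E\cdot E^1.
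\end{equation}
Let $A$ be the subalgebra generated by $E^1$; it is a Hopf subalgebra. The same sequence gives $\rank_kA^2=e^2-\rank_k(\m^2/\m^3)$. Since $\pi^2$ has codimension $\binom e2$ in $E^2$, we get
\[
\rank_k(A^2\cap\pi^2)\geq\tbinom{e+1}2-\rank_k(\m^2/\m^3).
\]
Suppose that the right side is at least two. By the Poincar\'e--Birkhoff--Witt theorem, $\rank_kA^{2n}\geq n+1$ for all $n$, and $A^2$ contains an element that is a non-zerodivisor on both sides in $E$.
\end{chunk}

\begin{chunk}\label{functors}
\textbf{Homological functors.}
A \emph{homological functor} will mean an $R$-linear covariant homological functor $h$ from $\T$ to the category of all $R$-modules. The graded vector space
\[
V(h)=\bigoplus_{n\in\mathbb Z}h(\Sigma^nk)
\]
is a graded left $E$-module. For a perfect complex $P$, further homological functors are given by
\[
h_P(Y)=h(P\otimes_RY),\qquad h^\vee(Y)=\Hom_R(h(Y^*),R).
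\]
\end{chunk}

\section{Dominance of connected sums}

We call $R$ a \emph{nontrivial connected sum} if $\m=I+J$ for ideals $I,J\neq\m$ with $IJ=0$. This holds for the connected sum over $k$, in the sense of \cite{AAM}, of any two artinian Gorenstein local rings of length at least three.

\begin{lemma}\label{factor}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X$ be an exact triangle in $\T$. If $f$ and $g$ factor through objects of $\thick^1(M)$, then $Y\in\thick^2(M)$.
\end{lemma}

\begin{proof}
Let $X'$ and $Z'$ be these objects, and complete $X'\to Y$ to a triangle $X'\to Y\xrightarrow{q}Y'\to\Sigma X'$. Since $qf=0$, the map $q$ factors through $g$, hence through $Z'$. The homotopy pullback $Y''$ of $q$ and $Z'\to Y'$ lies in a triangle $X'\to Y''\to Z'\to\Sigma X'$. The factorization of $q$ provides a section of $Y''\to Y$.
\end{proof}

\begin{theorem}\label{sum}
If $R$ is a nontrivial connected sum, then $\dx(R)\leq5$.
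\end{theorem}

\begin{proof}
The ideals $I,J$ are nonzero and $\m(I\cap J)=0$, so $I\cap J=(s)$. Hence there is an exact sequence
\begin{equation}\label{eq:sum}
0\longrightarrow k\longrightarrow I\oplus J\longrightarrow\m\longrightarrow0.
\end{equation}
Counting lengths gives $J=(0:I)$ and $I=(0:J)$. Choose minimal generators of $\m$ of the form $x_1,\dots,x_a\in I$ and $y_1,\dots,y_b\in J$. Then $a,b\geq1$, and we may assume $b\geq2$. The $y_i$ generate $J/(s)\cong\m/I$, and $s\in(y_1)$, so they generate $J$.

\emph{Step 1: $k\in\thick^3(I\oplus J)$.}
Set $B=R/I$. We find $k$ in a second syzygy of the $B$-module $J$; compare the results of Striuli and Vraciu \cite{SV} on syzygies of canonical modules. Map $B^b$ onto $J$ by sending the basis vector $f_i$ to $y_i$. The kernel is generated by images of elements of $JR^b$, one of which we take to be $y_2f_1-y_1f_2$. This gives a map $d\colon R^c\to R^b$ with entries in $J$, a basis vector $g$ with $d(g)=y_2f_1-y_1f_2$, and an exact sequence
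\[
0\longrightarrow N\longrightarrow B^c\longrightarrow B^b\longrightarrow J\longrightarrow0.
\]
By \ref{socle}, there is $z\in\fa$ with $zy_1=s$ and $zy_2=0$. Then $d(zg)=-sf_2\in IR^b$, so the class of $zg$ lies in $N$. It is killed by $\m$.

Suppose that this class lies in $\m N$. Then $zg\equiv\sum y_iw_i$ modulo $IR^c$, where $d(w_i)\in IR^b\cap JR^b=sR^b$. Since $d(IR^c)=0$, it follows that $d(zg)=0$, a contradiction. Thus $k$ is a direct summand of $N$. As $B\cong\Sigma I$ in $\T$, the claim follows.

\emph{Step 2: for $0\neq M\in\T$, the maps $R/I\to k$ and $R/J\to k$ factor through shifts of $M$.}
Let $C$ be the minimal complete resolution of $M$, and set $\beta_n=\rank C_n$. Suppose that $\HH((I\oplus J)\otimes_RC)\to\HH(\m C)$ is zero. By \eqref{eq:sum}, the connecting maps
\[
\HH_{n+1}(k\otimes_RC)\cong\HH_n(\m C)\longrightarrow\HH_{n-1}(k\otimes_RC)
\]
are injective. So $\beta_{n+1}\leq\beta_{n-1}$ for all $n$, and the connecting maps are bijective for $n\gg0$. Therefore $\HH_n((I\oplus J)\otimes_RC)=0$ for $n\gg0$. Step 1 then gives $\HH_n(k\otimes_RC)=0$ for $n\gg0$, which is false.

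The rest of this step is symmetric in $I$ and $J$, so assume that $\HH_n(IC)\to\HH_n(\m C)$ is nonzero. By \ref{complete}, the map $R/J\to k$ factors through $Z_n(C)$. Moreover, there is $u\in C_{n+1}\setminus\m C_{n+1}$ with $\partial u\in IC_n$. Then $y_1u$ is a cycle killed by $I$. It lies outside $\m^2C_{n+1}$, which contains $\m Z_{n+1}(C)$. Hence $R/I\to k$ factors through $Z_{n+1}(C)$.

\emph{Step 3.}
Shifting the maps of Step 2, we see that $I\oplus J\to\m$ factors through $\thick^1(M)$. Applying Step 2 to $M^*$ and dualizing, we see that $k\to I\oplus J$ does too. Lemma \ref{factor} and \eqref{eq:sum} give $I\oplus J\in\thick^2(M)$. By Step 1, $k\in\thick^6(M)$.
\end{proof}

The splitting used in the next proof is well known; compare \cite{ACLY}.

\begin{corollary}\label{notin}
If $\fa\not\subseteq\m^2$, for instance if $\m^3=0$, then $\dx(R)\leq5$.
\end{corollary}

\begin{proof}
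Since $(0:\fa)=\m^2$, multiplication induces a nondegenerate symmetric bilinear form on the nonzero vector space $\fa/(\fa\cap\m^2)$. Choose a nondegenerate subspace of dimension one or two. Let $I$ be generated by lifts of a basis of it, and set $J=(0:I)$. Nondegeneracy gives $I\cap J=(s)$, so $\ell(I+J)=\ell(R)-1$ and $I+J=\m$. We have $I\neq\m$ since $e\geq3$, and $J\neq\m$ since $I\neq(s)$. Now apply Theorem \ref{sum}.
\end{proof}

\section{A vanishing result over Hopf algebras}

\begin{chunk}\label{setup}
In this section, $A$ is a connected graded Hopf algebra over $k$, generated by a basis $\eta_1,\dots,\eta_e$ of $A^1$. We assume that the numbers $\rank_kA^n$ are unbounded, and that $A$ contains a homogeneous non-zerodivisor of positive degree. Modules are graded left modules, and $A$ acts on tensor products through the coproduct $\Delta$. Set $W_n=A/A^{>n}$.

On $A^n$, the antipode reverses words in the $\eta_l$, up to a sign depending only on $n$. So reversal is a well-defined anti-automorphism $a\mapsto a^t$ of $A$. The graded dual $V^\vee$ of a module $V$ is a module by $(a\varphi)(v)=\varphi(a^tv)$.

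Fix a row $b=(b_1,\dots,b_e)$ of elements of $A^j$ that is \emph{not} of the form $(\theta\eta_1,\dots,\theta\eta_e)$ with $\theta\in A$. We say that a module $V$ satisfies $\Lb$ if, for all $u_1,\dots,u_e\in V$,
\[
\sum_l\eta_lu_l=0\quad\Longrightarrow\quad\sum_lb_lu_l=0.
\]
This condition passes to submodules. For $\xi\in A^n\otimes A^1$, let $\bar\xi\in A^{n+1}$ denote its product.
\end{chunk}

\begin{lemma}\label{amplify}
Let $n\geq1$. There are linear maps $g_\lambda\colon A^n\otimes A^1\to A^j$, depending linearly on $\lambda\in\Hom_k(A^n,k)$, with the following properties.
\begin{enumerate}[\rm(1)]
\item If $\lambda(c)\neq0$, then $g_\lambda(c\otimes\eta_l)\neq0$ for some $l$.
\item If $W_n\otimes V$ satisfies $\Lb$, then every relation $\sum_r\bar\xi_rv_r=0$ in $V$ implies $\sum_rg_\lambda(\xi_r)v_r=0$.
\item If $W_n\otimes V^\vee$ satisfies $\Lb$, then for each $\lambda$ and each homogeneous $v\in V$ there is $y\in V$ such that $\bar\xi^{\,t}y=g_\lambda(\xi)^tv$ for all $\xi$.
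\end{enumerate}
\end{lemma}

\begin{proof}
In $A\otimes A$ one has
\[
\Delta(\eta_l)(c\otimes a)=\eta_lc\otimes a+(-1)^{|c|}c\otimes\eta_la.
\]
Let $c_1,\dots,c_N$ be a basis of $A^n$. Using this identity to move letters one at a time, we find a sign $\varepsilon$, depending only on $n$, and elements $\omega_{il}\in A\otimes A$ of degree $n-1$ with
\[
c_i^t\otimes1-\varepsilon\,(1\otimes c_i)=\sum_l\Delta(\eta_l)\,\omega_{il}.
\]
Write the component of $\sum_l\Delta(b_l)\omega_{il}$ in $A^n\otimes A^{j-1}$ as $(-1)^{n(j+1)}\sum_{i'}c_{i'}^t\otimes\theta_{i'i}$, and define
\[
g_\lambda(c_i\otimes\eta_l)=\lambda(c_i)\,b_l-\sum_{i'}\lambda(c_{i'})\,\theta_{i'i}\,\eta_l.
\]
For any $c\in A^n$, the row $(g_\lambda(c\otimes\eta_l))_l$ has the form $\lambda(c)b-\theta\eta$. This gives (1).

For (2), it suffices to treat a relation $\sum_{i,l}c_i\eta_lu_{il}=0$. Put $y_i=\sum_l\eta_lu_{il}$. Regard $W_n\otimes V$ as a module over $A\otimes A$, and consider its elements
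\[
w_l=\sum_i\bigl((-1)^nc_i^t\otimes u_{il}-\omega_{il}(1\otimes y_i)\bigr).
\]
The class of $c_i^t$ in $W_n$ is killed by $A^{>0}$. Hence
\[
\sum_l\eta_lw_l=\sum_ic_i^t\otimes y_i-\sum_i\bigl(c_i^t\otimes y_i-\varepsilon\,(1\otimes c_iy_i)\bigr)=0.
\]
By $\Lb$, we get $\sum_lb_lw_l=0$. The component of this equation in $A^n\otimes V$ reads
\[
\sum_lb_lu_{i'l}=\sum_i\theta_{i'i}\,y_i\qquad\text{for all }i'.
\]
Multiplying by $\lambda(c_{i'})$ and summing gives $\sum_{i,l}g_\lambda(c_i\otimes\eta_l)u_{il}=0$.

For (3), let $(\xi_r)$ be a basis of $A^n\otimes A^1$. Suppose that a tuple $(\varphi_r)$ in $V^\vee$ annihilates all the tuples $(\bar\xi_r^{\,t}y)_r$ with $y\in V$. Then $\sum\bar\xi_r\varphi_r=0$, so $\sum g_\lambda(\xi_r)\varphi_r=0$ by (2). Thus $(\varphi_r)$ annihilates $(g_\lambda(\xi_r)^tv)_r$ as well. By linear algebra, this last tuple is of the form $(\bar\xi_r^{\,t}y)_r$.
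\end{proof}

\begin{proposition}\label{hopf}
There are an integer $n$ and a nonzero element $a\in A^j$ such that the following hold for every module $V$.
\begin{enumerate}[\rm(1)]
\item If each $V^m$ has finite rank and $W_n\otimes W_j\otimes V$ satisfies $\Lb$, then $V^m=0$ for $m\ll0$.
\item If $W_n\otimes V$ and $W_n\otimes V^\vee$ satisfy $\Lb$, then $aV=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $w=\rank_kW_j$, and choose $n>j$ with $\rank_kA^n>w^3$. Let $\rho$ be the rank of the linear map $g\colon\xi\mapsto(\lambda\mapsto g_\lambda(\xi))$ on $A^n\otimes A^1$. The assignment $\lambda\mapsto g_\lambda$ is injective by Lemma \ref{amplify}(1). So $\rank_kA^n\leq\rho\rank_kA^j$, and therefore $\rho>w^2$.

(1) Choose $\xi_1,\dots,\xi_\rho$ with linearly independent images under $g$. We claim that the map
\[
(V^m)^{\oplus\rho}\longrightarrow(W_j\otimes V)^{m+n+1},\qquad(v_r)\longmapsto\sum_r\bar\xi_r\,(1\otimes v_r)
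\]
is injective. If $(v_r)$ is in the kernel, Lemma \ref{amplify}(2), applied to $W_j\otimes V$, gives $\sum_rg_\lambda(\xi_r)(1\otimes v_r)=0$ for all $\lambda$. The component in $A^j\otimes V$ is $\sum_rg_\lambda(\xi_r)\otimes v_r$. So all $v_r$ vanish, as claimed. It follows that
\[
\rank_kV^m\leq\frac w\rho\,\max\{\rank_kV^{m'}\mid m<m'\leq m+n+1\}
\]
for every $m$. Since $w/\rho<1$, these ranks tend to zero as $m\to-\infty$.

(2) We first define $a$, without reference to $V$. For each $\lambda$, set
\[
K_\lambda=\{\beta\in A^j\mid g_\lambda((d\beta)^t\otimes\eta_l)=0\text{ for all }d\in A^{n-j}\text{ and all }l\}.
\]
Let $0\neq\beta\in A^j$. High powers of a non-zerodivisor of positive degree lie in $A\cdot A^{n-j}$, so $A^{n-j}\beta\neq0$. By Lemma \ref{amplify}(1), $\beta\notin K_\lambda$ for some $\lambda$. Hence there are $\lambda_1,\dots,\lambda_q$ with $q\leq w$ and $\bigcap_iK_{\lambda_i}=0$.

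Choose a linear endomorphism $\nu$ of $A^n\otimes A^1$ with $\overline{\nu\xi}=\bar\xi^{\,t}$ for all $\xi$. The equations $g_{\lambda_i}(\nu\xi)=0$, for $1\leq i\leq q$, impose at most $w^2<\rho$ linear conditions on $\xi$. So they have a solution $\xi$ for which $\beta=g_\mu(\xi)$ is nonzero for some $\mu$. Pick $i$ with $\beta\notin K_{\lambda_i}$, and then $d$ and $l$ such that
\[
a=g_{\lambda_i}((d\beta)^t\otimes\eta_l)^t\neq0.
\]

Now let $V$ be as in (2), and let $v\in V$ be homogeneous. Take $y$ as in Lemma \ref{amplify}(3) for $\lambda_i$ and $v$. Then $\bar\xi y=g_{\lambda_i}(\nu\xi)^tv=0$. Lemma \ref{amplify}(2) gives $\beta y=0$. Consequently $av=\eta_ld\beta y=0$.
\end{proof}

\section{Dominance and the second socle}

We now prove Theorem \ref{T1}. The algebras $A\subseteq E$ are those of \ref{ext}.

\begin{chunk}\label{negligible}
Call a morphism of $\T$ \emph{negligible} if there is an integer $c$ such that, for every nonzero $M\in\T$, it factors through an object of $\thick^c(M)$. Negligible morphisms form an ideal. This ideal is stable under $\Sigma^{\pm1}$, under $(-)^*$, and under $P\otimes_R-$ for every perfect complex $P$.

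Let $\mathcal H$ be the class of homological functors that vanish on all negligible morphisms. If $h\in\mathcal H$, then $h^\vee$ and all $h_P$ belong to $\mathcal H$.
\end{chunk}

\begin{lemma}\label{compact}
If $V(h)=0$ for every $h\in\mathcal H$, then $R$ is uniformly dominant.
\end{lemma}

\begin{proof}
Suppose that for each $n\geq1$ there is $M_n\neq0$ with $k\notin\thick^n(M_n)$. In the product triangulated category $\prod_{n\geq1}\T$, consider the sequences $(Y_n)$ for which there is one $c$ with $Y_n\in\thick^c(M_n)$ for all $n$. They form a thick subcategory, which does not contain the constant sequence $(k)$. Let $\Phi$ be the diagonal functor from $\T$ to the Verdier quotient. It is exact, it kills negligible morphisms, and $\Phi(k)\neq0$. Hence $h=\Hom(\Phi(k),\Phi(-))$ lies in $\mathcal H$, and $h(k)\neq0$.
\end{proof}

\begin{lemma}\label{operations}
Let $h$ be a homological functor.
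\begin{enumerate}[\rm(1)]
\item For a perfect complex $P$, one has $V(h_P)\cong\HH(P\otimes_RF)\otimes_kV(h)$ as $E$-modules.
\item One has $V(h^\vee)\cong V(h)^\vee$ as $A$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose cycles $w_i$ representing a homogeneous basis of $W=\HH(P\otimes_RF)$. Since $\HH(F)=k$, the map $(f_i)\mapsto\sum w_if_i$ is a quasi-isomorphism from a finite sum of shifts of $F$ to $P\otimes_RF$. It identifies $V(h_P)$ with $W\otimes_kV(h)$. Let $\theta$ be a derivation of $F$ representing an element of $\pi$. On $P\otimes_RF$ it satisfies
\[
\theta(w_if)=\theta(w_i)f+(-1)^{|\theta||w_i|}w_i\theta(f).
\]
The homotopy class of the chain map $f\mapsto\theta(w_i)f$ depends only on the class of $\theta(w_i)$ in $W$. So $\theta$ acts on $W\otimes_kV(h)$ as $\theta\otimes1+1\otimes\theta$. This proves (1), because $\pi$ generates $E$.

(2) An extension $0\to k\to L\to k\to0$ is determined by the linear form on $\m/\m^2$ that describes the action of $\m$ on $L$. The dual extension has the same linear form. Thus $(-)^*$ fixes $E^1$, up to a sign that depends only on conventions. The degree $n$ part of $V(h^\vee)$ is $\Hom_k(V(h)^{-n},k)$, and each $\eta_l$ acts on it by its transpose, up to a sign that depends only on $n$. Rescaling the graded pieces by $\pm1$ removes these signs.
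\end{proof}

\begin{chunk}\label{truncation}
Let $G$ be the minimal free resolution of a finitely generated module $L$, and set $P(L,n)=\Hom_R(G_{\leq n},R)$. Then
\[
\HH(P(L,n)\otimes_RF)\cong\Ext_R(L,k)/\Ext^{>n}_R(L,k)
\]
as $E$-modules. Write $P_n=P(k,n)$. By Lemma \ref{operations}, $V(h_{P_n})$ contains $W_n\otimes V(h)$ as an $A$-submodule.
\end{chunk}

\begin{proposition}\label{row}
Assume the hypotheses of Theorem \ref{T1}. There are a row $b\in(A^j)^e\setminus A\eta$, for some $j$, and a perfect complex $P'$ with the following property. If a homological functor $h$ vanishes on all shifts of $P'\otimes_R\iota$, then $V(h)$ satisfies $\Lb$.
\end{proposition}

\begin{proof}
By \ref{ext}, the space $A^2$ contains a non-zerodivisor of $E$. So the map $E\to E^e$ given by $\theta\mapsto\theta\eta$ is injective, and \eqref{eq:a} yields $\Ext_R(\fa,k)\cong E^e/E\eta$. The hypothesis on Tor gives an element $\tau\in\Ext^r_R(\m,k)$ with $\tau\iota\neq0$. Thus $\tau\iota=b'p$ for a row $b'\in(E^r)^e\setminus E\eta$.

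Suppose that $h$ vanishes on all shifts of $\iota$, and let $u\in V(h)^e$ satisfy $\eta u=\sum\eta_lu_l=0$. By \eqref{eq:a}, $u$ is the image under $p$ of an element $\tilde u\in\bigoplus_nh(\Sigma^n\fa)$. Then $b'u=\tau\iota\tilde u=0$.

It remains to replace $b'$ by a row over $A$. Let $\theta_i$ be homogeneous elements lifting a basis of $E/E\cdot E^1$. They generate $E$ as a right $A$-module, so $b'=\sum_i\theta_ib^{(i)}$ with homogeneous rows $b^{(i)}\in A^e$. Not all of these rows lie in $A\eta$. Among those that do not, let $b=b^{(i_0)}$ be one for which $|\theta_{i_0}|$ is largest. Set $P'=P(R/\m^2,r)$ and $W=\HH(P'\otimes_RF)$.

Let $h$ vanish on all shifts of $P'\otimes_R\iota$, and let $u\in V(h)^e$ satisfy $\eta u=0$. By \eqref{eq:ann}, the element $\varpi\in W^0$ is killed by $A^{>0}$, so $\eta(\varpi\otimes u)=0$ in $W\otimes V(h)\cong V(h_{P'})$. The second paragraph, applied to $h_{P'}$, gives
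\[
0=b'(\varpi\otimes u)=\sum_i\theta_i\,(\varpi\otimes b^{(i)}u).
\]
The terms with $b^{(i)}\in A\eta$ vanish. Hence the component in $W^{|\theta_{i_0}|}\otimes V(h)$ is the sum of the $\theta_i\varpi\otimes b^{(i)}u$ with $|\theta_i|=|\theta_{i_0}|$. These $\theta_i\varpi$ are linearly independent by \eqref{eq:ann}. Therefore $bu=0$.
\end{proof}

\begin{theorem}\label{main}
Assume that $\rank_k(\m^2/\m^3)\leq\binom{e+1}2-2$ and that $\Tor^R_*(\iota,k)\neq0$. Then $R$ is uniformly dominant.
\end{theorem}

\begin{proof}
By Corollary \ref{notin}, we may assume $\fa\subseteq\m^2$. Take $b$, $j$ and $P'$ from Proposition \ref{row}. By \ref{ext}, the assumptions of \ref{setup} hold. Take $n$ and $a$ from Proposition \ref{hopf}.

We first show that $\iota$ is negligible. Set $P=P_j\otimes_RP_n\otimes_RP'$, and let $c$ be the number of its nonzero terms. Let $0\neq M\in\T$ have minimal complete resolution $C$, and consider the homological functor $h=\HH_0(-\otimes_RC)$. Each $V(h)^m\cong k\otimes_RC_{-m}$ is nonzero of finite rank. If $h$ vanished on all shifts of $P\otimes_R\iota$, then $W_n\otimes W_j\otimes V(h)$ would satisfy $\Lb$, by Proposition \ref{row} and \ref{truncation}. This contradicts Proposition \ref{hopf}(1). So, for $C'=P\otimes_RC$, the map
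\[
\HH(\fa C')\longrightarrow\HH(\m C')
\]
is nonzero. Since $(0:\fa)=\m^2$, it follows from \ref{complete} that $\varpi$ factors through an object of $\thick^c(M)$. The integer $c$ does not depend on $M$, so $\varpi$ is negligible. In $\T$, the inclusion $\m^2\to\m$ is isomorphic to $\Sigma^{-1}\varpi$, and $\iota$ factors through it. Thus $\iota$ is negligible.

Now let $h\in\mathcal H$. It vanishes on all shifts of $P'\otimes_R\iota$, so $V(h)$ satisfies $\Lb$. The same applies to $h_{P_n}$ and $(h^\vee)_{P_n}$, which lie in $\mathcal H$. By Lemma \ref{operations} and \ref{truncation}, both $W_n\otimes V(h)$ and $W_n\otimes V(h)^\vee$ satisfy $\Lb$. Proposition \ref{hopf}(2) gives $aV(h)=0$.

This holds for every member of $\mathcal H$, in particular for $h_{P_j}$. So $a$ kills $W_j\otimes V(h)$. For $v\in V(h)$, the component of $a(1\otimes v)$ in $A^j\otimes V(h)$ is $a\otimes v$. Hence $V(h)=0$, and Lemma \ref{compact} completes the proof.
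\end{proof}

The count of quadrics in the next proof extends a result on apolar ideals of forms \cite[Proposition 4.3]{BBKT}.

\begin{corollary}\label{burch}
Write $R=Q/I$ with $(Q,\n)$ regular and $I\subseteq\n^2$. If $I\cap\n(I:\n^2)\not\subseteq\n I$, then $R$ is uniformly dominant.
\end{corollary}

\begin{proof}
Let $z_1,\dots,z_e\in\n$ lift minimal generators of $\fa$. By hypothesis, there are $y_l\in\n$ with $r=\sum y_lz_l\in I\setminus\n I$. The relation $(y_l)$ defines a class in $\Tor_1^R(\fa,k)$. Lifting a relation among the generators of $\m$ to $Q$ and evaluating it defines a map $\Tor^R_1(\m,k)\to I/\n I$. The composite sends the class of $(y_l)$ to the class of $r$. Hence $\Tor_1^R(\iota,k)\neq0$.

A Gorenstein Burch ring is a hypersurface \cite[Proposition 5.1]{DKT}, so $\n(I:\n)=\n I$. Thus $(I:\n)/\n I$ is a vector space. Choose linear forms $\varphi,\mu$ on it with $\ker\varphi=I/\n I$ and $\mu(r)\neq0$. The rules $(x,z)\mapsto\varphi(xz)$ and $(x,z)\mapsto\mu(xz)$ define pairings between $\n/\n^2$ and $(I:\n^2)/(I:\n)$, and the first is perfect. So there is an endomorphism $f$ of $\n/\n^2$ with $\mu(xz)=\varphi(f(x)z)$. It is not a scalar, since $\varphi(r)=0\neq\mu(r)$.

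For $x,y\in\n$ and $w\in(I:\n^3)$, we have
\[
\varphi(f(x)yw)=\mu(xyw)=\varphi(xf(y)w).
\]
Hence, in $R$, the element $f(x)y-xf(y)$ kills $(0:\m^3)$ and so lies in $\m^3$. Fix $x$ with $f(x)\notin kx$. The linear map from $\n/\n^2$ to $\operatorname{Sym}^2(\n/\n^2)$ given by $y\mapsto f(x)y-xf(y)$ has kernel $kx$. So $R$ has at least $e-1\geq2$ independent quadratic relations, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{short}
Assume that $\m^4=0$ and that $R$ is not uniformly dominant. Then $R$ has Hilbert function $(1,e,e,1)$, and $E$ is generated by $E^1$.
\end{corollary}

\begin{proof}
We have $\m^2\subseteq\fa$, and equality holds by Corollary \ref{notin}. By \ref{socle}, the Hilbert function is $(1,e,e,1)$. Since $e\leq\binom{e+1}2-2$, Theorem \ref{main} shows that $\Ext_R(\m,k)\to\Ext_R(\m^2,k)$ is zero. This means that $E^{>0}\varpi=0$. By \eqref{eq:ann}, $E^{>0}=E\cdot E^1$.
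\end{proof}

\begin{chunk}\label{lift}
Let $x$ be a non-zerodivisor in the maximal ideal of a local ring $S$. If $S/(x)$ is uniformly dominant, then so is $S$; see \cite{T26}. Indeed, a nonzero object of $\D_{\sg}(S)$ is a shift of a module $M$ on which $x$ is regular, and $M/xM$ is nonzero in $\D_{\sg}(S/(x))$. Restriction of scalars gives an exact functor $\D_{\sg}(S/(x))\to\D_{\sg}(S)$. It preserves the residue field and sends $M/xM$ into $\thick^2(M)$.
\end{chunk}

\begin{corollary}\label{graded}
Let $S$ be a standard graded Gorenstein $k$-algebra of codimension at least three, whose $h$-polynomial has degree $d$. Assume one of the following.
\begin{enumerate}[\rm(1)]
\item The defining ideal of $S$ has a minimal generator of degree $d$.
\item $d=3$ and $S$ is not Koszul.
\end{enumerate}
Then the localization of $S$ at its homogeneous maximal ideal is dominant. It is uniformly dominant if $k$ is infinite or $\dim S=0$.
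\end{corollary}

\begin{proof}
Suppose that $k$ is infinite or $\dim S=0$. Let $R$ be the quotient of $S$ by a maximal regular sequence of linear forms. It has socle degree $d$. Its minimal relations have the same degrees as those of $S$, and it is Koszul if and only if $S$ is. In case (1), we have $\fa=\m^{d-1}$, so $\n^d\subseteq\n(I:\n^2)$ and Corollary \ref{burch} applies. In case (2), $E$ is not generated by $E^1$ (see \cite{Lo}), so Corollary \ref{short} applies. We conclude by \ref{lift}.

For finite $k$, apply this to $S\otimes_kk(t)$, and use the descent of dominance along flat local homomorphisms \cite[Theorem 1.1]{Liu}.
\end{proof}

\begin{corollary}\label{curves}
Let $X$ be a smooth nonhyperelliptic complex projective curve of genus $g\geq5$. Let $S$ be the local ring at the vertex of the cone over its canonical embedding. The following are equivalent.
\begin{enumerate}[\rm(1)]
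\item $S$ is uniformly dominant.
\item $S$ is dominant.
\item $X$ is trigonal or isomorphic to a plane quintic.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be the canonical bundle. The canonical ring $\Gamma=\bigoplus_n\HH^0(K^n)$ is standard graded and Gorenstein, with $h$-vector $(1,g-2,g-2,1)$. In case (3), its ideal needs cubic generators; see \cite[Chapter III]{ACGH}. So (3) implies (1) by Corollary \ref{graded}. Clearly (1) implies (2).

Suppose that (3) fails. Then there is a line bundle $L$ of degree $g-1$ such that $L$ and $L'=K\otimes L^{-1}$ are globally generated, with two-dimensional spaces of sections; see \cite{GL}. Set $M=\bigoplus_n\HH^0(L\otimes K^n)$, and define $M'$ in the same way from $L'$. The sequence $0\to L^{-1}\to\mathcal O_X^2\to L\to0$ induces an exact sequence
\[
0\longrightarrow M'(-1)\longrightarrow\Gamma^2\longrightarrow M\longrightarrow0.
\]
Surjectivity is clear in degrees $n\leq0$. In degree one, it holds because $\HH^1(L')\to\HH^1(K)^2$ is dual to the isomorphism $\HH^0(\mathcal O_X)^2\to\HH^0(L)$. In degrees $n\geq2$, it holds because $\HH^1(L^{-1}\otimes K^n)=0$.

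The same is true with $L$ and $L'$ interchanged, so every Betti number of $M$ equals two. Complexes with bounded Betti numbers form a thick subcategory. It does not contain the residue field, since $S$ is not a hypersurface; see \cite[Section 8.1]{Av}. Thus $S$ is not dominant.
\end{proof}

\begin{remark}
Dominant rings are Tor-friendly and Ext-friendly; see \cite{T23,KT}. So over each ring shown to be dominant above, $\Tor_{\gg0}(M,N)=0$ forces one of the finitely generated modules $M,N$ to have finite projective dimension, and the Auslander--Reiten conjecture holds. This applies in particular to B\o gvad's ring \cite{Bo}, and to the quadratic non-Koszul Gorenstein algebras of regularity three of Mastroeni, Schenck and Stillman \cite{MSS}. The latter have no cubic minimal relation, so for them the higher Tor groups in Theorem \ref{main} are needed.
\end{remark}

\end{document}
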